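# Classification of the phase diagrams of imperfect Bose mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the phase diagrams of the imperfect (Kac-scaled) binary Bose mixture with strong interspecies repulsion, for arbitrary masses, couplings and temperature. In the plane of the chemical potentials the first-order transitions form a tree with at most three end points. Exactly eight types of diagram occur, and one of them has two triple points. Each tricritical point exists on one side of a single threshold in the mass ratio, which we find in closed form at low temperature. In the symmetric mixture the liquid-gas transition has a unique onset temperature, strictly below the temperature at which the tricritical points disappear. In every asymmetric mixture, first-order condensation occurs at all but finitely many temperatures. The proofs are analytic and rest on an inequality for the isotherm of the ideal Bose gas.

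## I. Introduction

A second species of particles can turn Bose-Einstein condensation into a first-order transition, even if all forces are repulsive. Finite-temperature phase separation of Bose mixtures has been studied in the Hartree-Fock and Popov approximations [3,4], as has ordering within the normal state [5]. Jakubczyk, Myśliwy and Napiórkowski [1] introduced an exactly soluble model of these effects, with intraspecies couplings $a_1,a_2$ and interspecies coupling $a_{12}$. For equal masses and $a_{12}^2>a_1a_2$ they found numerically a triple point, two tricritical points which disappear on heating, and a liquid-gas transition between two normal phases. They left open what controls the onset of this transition.

Stachowiak and Jakubczyk [2] took the analysis further. They excluded first-order transitions for $a_{12}^2<a_1a_2$, located the candidate tricritical points for general parameters, and discussed the effects of imbalance. For the symmetric mixture ($m_1=m_2$, $a_1=a_2$) they located the candidate liquid-gas critical point and gave an inequality for the presence of the tricritical points. They found the liquid-gas transition present at high and absent at low temperature, and pointed out a regime of four-phase coexistence.

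A candidate point belongs to the phase diagram only if it minimizes the grand potential globally. Here we treat this global problem in the whole range $a_{12}^2>a_1a_2$. The main result, Theorem 1, is the complete list of phase diagrams. Two consequences amend the picture of Ref. [2]. First, a fixed-temperature diagram is stated there to have at most one triple point. With a triple point understood as coexistence of three states of different densities, we prove that two can occur. Second, first-order condensation does not require a tricritical point, and any asymmetry preserves it up to arbitrarily high temperatures.

In Sec. II we recall the model, and in Sec. III we analyze the stability of its states. Section IV contains the classification and the thresholds for the tricritical points. Section V treats the liquid-gas transition, and Sec. VI the order of condensation. We conclude in Sec. VII. The estimates on Bose functions are in the appendices.

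## II. The imperfect Bose mixture

The Hamiltonian of Ref. [1], in a three-dimensional periodic box of volume $V$, is

$$
\hat H=\sum_{\vec k,i}\frac{\hbar^2\vec k^2}{2m_i}\hat n_{\vec k,i}+\frac{a_1\hat N_1^2+a_2\hat N_2^2+2a_{12}\hat N_1\hat N_2}{2V}.
$$

Throughout, all couplings are positive and $a_{12}^2>a_1a_2$. With $\lambda_i=h/\sqrt{2\pi m_ik_BT}$ we put

$$
\alpha_i=\frac{\beta a_i}{\lambda_i^3},\qquad b=\frac{\beta a_{12}}{(\lambda_1\lambda_2)^{3/2}},\qquad \kappa=\Big(\frac{m_2}{m_1}\Big)^{3/4}.
$$

For a given mixture, $\alpha_1,\alpha_2,b$ are proportional to $\sqrt T$. A *state* is a pair of densities $P=(x,y)=(\lambda_1^3n_1,\kappa\lambda_2^3n_2)$. The conjugate fields are $\nu=(\beta\mu_1,\kappa\beta\mu_2)$.

Let $g_s(z)=\sum_{k\ge1}z^k/k^s$, $\zeta=\zeta(3/2)$ and $c=|\zeta(1/2)|=1.460\ldots$. Define $t(x)$ by $g_{3/2}(e^{-t})=x$ for $x<\zeta$, and by $t=0$ for $x\ge\zeta$. The free energy of the ideal gas is

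$$
f(x)=-tx-g_{5/2}(e^{-t}),\qquad f'(x)=-t .
$$

More precisely, its canonical partition function satisfies $-\lambda^3V^{-1}\ln Z_N\to f(x)$ whenever $\lambda^3N/V\to x$, and a condensate is present exactly for $x>\zeta$ [6].

The interaction depends only on $N_1,N_2$, and it makes the tail of the grand canonical sum negligible. The largest term of that sum therefore gives the grand potential density (compare Ref. [7]):

$$
\beta\lambda_1^3\omega=\min_P\,[F(P)-\nu\cdot P],\qquad F=\varphi_1(x)+\varphi_2(y)+bxy, \tag{1}
$$

$$
\varphi_1(x)=f(x)+\tfrac12\alpha_1x^2,\qquad \varphi_2(y)=\kappa^2f(y/\kappa)+\tfrac12\alpha_2y^2 .
$$

For bounded $\nu$ the minimizers stay in a compact part of the open quadrant. They solve $\nabla F=\nu$, which are the self-consistency equations of Ref. [1]. Species 1 is condensed if $x>\zeta$, and species 2 if $y>\kappa\zeta$. A state is *normal* if $x<\zeta$ and $y<\kappa\zeta$.

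The function $u(x)=f''(x)$ is continuous. It decreases strictly from $\infty$ to $0$ on $(0,\zeta]$ and vanishes beyond. For $x<\zeta$ we regard $-f'''$ as a function of $u$:

$$
u=\frac1{g_{1/2}(e^{-t})},\qquad \psi(u):=-f'''=\frac{g_{-1/2}(e^{-t})}{g_{1/2}(e^{-t})^3}\ \ge u^2 .
$$

The expansion $g_s(e^{-t})=\Gamma(1-s)t^{s-1}+\sum_{j\ge0}\zeta(s-j)(-t)^j/j!$ [8] shows that $\psi$ is analytic at $u=0$, with

$$
\psi(u)=\frac{(1+cu)^3}{2\pi}+O(u^3). \tag{2}
$$

We need two properties of the ideal gas. They are proved in Appendices 1 and 2.

**Lemma 1.** *Let $W=\psi^{1/3}$ and $\Psi=\psi^{2/3}$. For $u>0$ one has $W''<0$, $\Psi'>0$, $\Psi''>0$ and $\Psi'''<0$.*

**Lemma 2.** *Let $\Delta(t)=\zeta-g_{3/2}(e^{-t})$. The function $\gamma(t)=t\Delta'(t)/\Delta(t)$ decreases strictly from $1/2$ to $0$.*

In particular $v(t):=t/\Delta(t)$ increases from $0$ to $\infty$, with $v'>0$.

## III. Stability analysis

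A state $P$ is *stable* if it minimizes (1) for $\nu=\nabla F(P)$, and *strictly stable* if it is the only minimizer. Distinct minimizers for the same $\nu$ *coexist*, and we call them *partners*. A state is *spinodal* if $\varphi_1''\varphi_2''=b^2$. It is *critical* if it is spinodal and strictly stable.

Stability of $P$ means that the difference between $F$ and its tangent plane at $P$,

$$
Q_P(\xi,\eta)=\int_0^1(1-s)\big[\xi^2\varphi_1''(x+s\xi)+\eta^2\varphi_2''(y+s\eta)\big]ds+b\xi\eta , \tag{3}
$$

is nonnegative whenever $P+(\xi,\eta)$ is a state. This condition is closed in $P$ and in the parameters.

### A. Local stability

Label a spinodal state by $r=\varphi_1''/b=b/\varphi_2''$. This number ranges from $r_1=\alpha_1/b$ to $r_2=b/\alpha_2$. Each $r\in(r_1,r_2)$ gives one normal state, determined by

$$
u_1:=u(x)=br-\alpha_1,\qquad u_2:=u(y/\kappa)=b/r-\alpha_2 .
$$

The value $r_1$ gives a horizontal ray $x\ge\zeta$, whose end point we call $C_1$. The value $r_2$ gives a vertical ray $y\ge\kappa\zeta$, with end point $C_2$. These are the candidate tricritical points of Ref. [2]. Define

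$$
H(r)=\kappa^{2/3}\Psi(br-\alpha_1)-r^2\Psi(b/r-\alpha_2). \tag{4}
$$

By Lemma 1,

$$
H'''(r)=b^3\big[\kappa^{2/3}\Psi'''(u_1)+r^{-4}\Psi'''(u_2)\big]<0 .
$$

Hence $H$ changes sign from negative to positive at most once in $(r_1,r_2)$, since the sign pattern $-,+,-,+$ would give a positive third divided difference. At such a zero $H'>0$, because a triple zero is crossed downwards. We call the corresponding state $C_0$, when it exists.

**Lemma 3.** *The only spinodal states which can be stable are $C_0$, $C_1$ and $C_2$. Stability of $C_1$ requires $H>0$ just above $r_1$. Stability of $C_2$ requires $H<0$ just below $r_2$.*

*Proof.* Write the two stationarity equations as $y=Y_1(x)$ and $y=Y_2(x)$, where

$$
bY_1=\nu_1-\varphi_1'(x),\qquad \varphi_2'(Y_2)=\nu_2-bx .
$$

Minimization over $y$ gives $y=Y_2(x)$, so

$$
\frac{d}{dx}\min_y\,[F-\nu\cdot P]=b\,(Y_2-Y_1). \tag{5}
$$

Both curves are decreasing and convex. They are strictly convex except for two straight rays: $Y_1$ ends with a ray of slope $-r_1$, and $Y_2$ begins with a ray of slope $-r_2$. Where the slope of the respective curve is $-r$, with $r_1<r<r_2$,

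$$
Y_1''=\psi(u_1)/b,\qquad Y_2''=r^3\psi(u_2)/(\kappa b).
$$

Thus $H(r)$ has the sign of $Y_1''-Y_2''$, taken at equal slopes.

At a spinodal state the curves are tangent. Integrating $dx=-dr/Y_i''$ from the point of tangency shows that, on either side, the curve with the larger second derivative at equal slopes lies above the other. By (5), a minimum needs $Y_2>Y_1$ on the right, where $r$ is smaller, and $Y_1>Y_2$ on the left. For $r_1<r<r_2$ this selects $C_0$. For $r=r_1$ the condition on the right holds automatically. The condition on the left then requires $x=\zeta$ and $H>0$ just above $r_1$. The case $r=r_2$ is analogous. ∎

*Remark.* If $C_0$ is critical, it stays critical under small changes of the parameters. Indeed, the simple zero of $H$ persists, so the comparison above makes $C_0$ the only minimizer in a neighborhood of fixed size. Outside that neighborhood $Q_{C_0}$ is bounded away from zero.

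### B. Global stability

Let $(x,y)$ and $(x',y')$ coexist, with $x<x'$. Both lie on $Y_1$ and on $Y_2$, so $y>y'$, and (5) gives the equal-area rule

$$
\int_x^{x'}(Y_2-Y_1)\,dx=0. \tag{6}
$$

If one curve were straight on $[x,x']$, convexity and (6) would force the other to coincide with it. This is impossible, since $r_1\ne r_2$. Therefore

$$
x<\zeta,\qquad y'<\kappa\zeta . \tag{7}
$$

In particular, three coexisting states are never collinear.

**Lemma 4.** *The stable states are those on or below a curve $\mathcal B$, the graph of a decreasing homeomorphism of $(0,\infty)$. States below $\mathcal B$ are strictly stable and not spinodal. Every state on $\mathcal B$ is critical or has a partner.*

*Proof.* Let $P$ be stable, and let $\tilde P\ne P$ satisfy $\tilde P\le P$ componentwise. Since the $\varphi_i''$ are nonincreasing, (3) gives $Q_{\tilde P}\ge Q_P\ge0$. If $\tilde P$ had a partner $\tilde P+(\xi,\eta)$, then (7) would make the first inequality strict at $(\xi,\eta)$, where $Q_{\tilde P}=0$. So $\tilde P$ is strictly stable.

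Nor is $\tilde P$ spinodal. Otherwise it would be one of the $C_i$. Then $P$ would have an indefinite Hessian or lie in the interior of a spinodal ray, and could not be stable.

A strictly stable, nonspinodal state is interior to the stable set. This holds because $\nabla F$ is locally invertible there, and the minimizers for nearby $\nu$ are close to it.

Now fix $x$. As $y\to0$ we have $\nu_2\to-\infty$. Every minimizer $(x',y')$ obeys $\varphi_2'(y')\le\nu_2$, so for small $y$ it lies in the strip $\varphi_2''>b^2/\alpha_1$. There $F$ is strictly convex, and hence $(x,y)$ is stable. For large $y$ the state is unstable, because

$$
Q_P(by/\alpha_1,-y)=\tfrac12(\alpha_2-b^2/\alpha_1)y^2+O(y).
$$

The same holds with the species exchanged. Each vertical and each horizontal line therefore contains exactly one boundary point of the stable set, and the lemma follows. ∎

We order the *binodal* $\mathcal B$ by increasing $x$. The segment joining two partners is a *chord*. It *encloses* the states of $\mathcal B$ lying strictly between its ends.

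**Lemma 5.** *(a) Two chords with interlacing ends have the same $\nu$. (b) Every chord encloses a critical state. (c) The states of $\mathcal B$ tending to a critical state $C$ have partners, and these tend to $C$ from the opposite side.*

*Proof.* (a) The tangent plane at a stable state lies below $F$. A stable state inside a chord would therefore be a third, collinear minimizer. So the interior of a chord lies above $\mathcal B$, and interlacing chords cross at an interior point $X$.

Let $\ell,\tilde\ell\le F$ be the tangent planes belonging to the two chords. Then $\ell-\tilde\ell$ is nonnegative at the ends of the first chord and nonpositive at the ends of the second. It must vanish at $X$, and hence at all four ends. The four states coexist.

(b) By Lemma 3, $\mathcal B$ contains at most three spinodal states. The minimizers for one $\nu$ form a closed set. This set contains no arc of $\mathcal B$, since $Y_1$ and $Y_2$ would be tangent along it.

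Given a chord, we can thus pick a nonspinodal state of $\mathcal B$ with a different $\nu$, in the middle third of the chord's $x$-interval. This state has a partner, which by (a) is also enclosed. Iteration gives strictly nested chords shrinking to a state $C$ enclosed by all of them. Since $\nabla F$ is not injective near $C$, this state is spinodal. A chord starting at $C$ would interlace with all sufficiently short chords of the sequence. By (a) these would share one $\nu$, contrary to their construction. So $C$ is critical.

(c) The nearby states are not spinodal, so they have partners. The partners tend to $C$ by strict stability, and they lie on the opposite side by (b). ∎

## IV. Phase diagrams

### A. The eight types

By a triple or quadruple point we mean a value of $\nu$ with exactly three or four minimizers.

**Theorem 1.** *For arbitrary masses and temperature, the first-order transitions and their end points form a tree in the $(\mu_1,\mu_2)$ plane. The tree has one unbounded branch, along which the two condensed phases eventually coexist. Its end points are given by the critical states, and the possibilities are the following.*

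| Critical states | Junctions | Number of types |
|---|---|---|
| one of $C_0,C_1,C_2$ | none | 3 |
| two of $C_0,C_1,C_2$ | one triple point | 3 |
| all three | two triple points | 1 |
| all three | one quadruple point | 1 |

*Two normal states coexist somewhere if and only if $C_0$ is critical. Species $i$ has one line of continuous condensation. This line ends at the tricritical point $C_i$ if $C_i$ is critical, and at a critical end point on the tree otherwise. All eight types occur.*

*Proof.* Let $k$ be the number of critical states. Lemmas 3–5 give $1\le k\le3$. Call a state *intermediate* if it has partners on both sides. By Lemma 5(b), such a state lies between two critical states.

We claim that there is exactly one intermediate state between consecutive critical states $C<C'$. Consider the states between them which have a partner on the left, and those which have a partner on the right. These two sets cover the open arc, and both are nonempty by Lemma 5(c). Both are closed in the arc, since the partners lie beyond $C$ or $C'$. As the arc is connected, the sets intersect.

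Suppose the arc contained two intermediate states $P<\tilde P$. The right chord of $P$ would interlace with the left chord of $\tilde P$. Then $P$ and $\tilde P$ would coexist without enclosing a critical state, which is impossible. This proves the claim.

A junction at which $m$ states coexist contributes $m-2$ intermediate states. Hence

$$
\sum_{\text{junctions}}(m-2)=k-1 , \tag{8}
$$

which gives the table.

Let $j$ be the number of junctions. Cut $\mathcal B$ at the critical states and at all states belonging to junctions. By (8) this leaves $2(k+j)$ open arcs. On them the partner is unique, and so depends continuously on the state. By Lemma 5(b), $\nabla F$ is injective on each arc. The arcs are thus matched in pairs, and the pairs are mapped onto $k+j$ disjoint simple curves. The two outermost arcs form one pair, whose image goes to infinity.

The set $\nabla F(\mathcal B)$ is therefore a connected graph with $k+j$ edges and $k+j+1$ vertices, counting the one at infinity. It is a tree. By Lemma 5(c), the critical states give its finite end points.

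A chord between normal states can enclose neither $C_1$ nor $C_2$, so it encloses $C_0$. Conversely, short chords around $C_0$ join normal states.

Finally, let $E_1$ and $E_2$ be the states of $\mathcal B$ with $x=\zeta$ and $y=\kappa\zeta$, respectively. The state $(\zeta,\kappa\zeta)$ has an indefinite Hessian, so $E_2$ precedes $E_1$ and no stable state has two condensates. By Lemma 4, species 1 condenses continuously along the segment $x=\zeta$ below $E_1$. Either $E_1$ is critical, and then equals $C_1$, or it has a partner, and then gives a critical end point. Species 2 is treated in the same way.

The occurrence of all eight types is proved in Sec. V C. ∎

### B. Tricritical points and mass imbalance

**Theorem 2.** *(a) For fixed $\alpha_1,\alpha_2,b$ there are thresholds $\kappa_1,\kappa_2\in(0,\infty)$ with the following property. The state $C_1$ is critical for $\kappa>\kappa_1$ and unstable for $\kappa<\kappa_1$. The state $C_2$ is critical for $\kappa<\kappa_2$ and unstable for $\kappa>\kappa_2$.*

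*(b) For a given mixture at sufficiently low temperature, $C_1$ is critical if*

$$
\Big(\frac{m_2}{m_1}\Big)^3\frac{a_2a_{12}}{a_1^2}>\frac{1+2\sigma}{(1+\sigma)^2},\qquad \sigma=\frac12\sqrt{1-\frac{a_1a_2}{a_{12}^2}}, \tag{9}
$$

*and unstable if the inequality is reversed. The criterion for $C_2$ follows by exchanging the species.*

*Proof.* At $C_1$ the ratio $\bar y=y/\kappa$ is fixed by $u(\bar y)=b^2/\alpha_1-\alpha_2$, so it does not depend on $\kappa$. For $\eta\le0$, Eq. (3) gives

$$
Q_{C_1}\ge\frac{(\alpha_1\xi+b\eta)^2}{2\alpha_1},
$$

with strict inequality if $\eta<0$. For $\eta>0$ the parameter $\kappa$ enters only through $u(\bar y+s\eta/\kappa)$, so $Q_{C_1}$ increases strictly with $\kappa$. Stability at one $\kappa$ thus implies strict stability at every larger $\kappa$.

For small $\kappa$ we have $H<0$ on $[r_1,r_2]$, and $C_1$ is unstable. For large $\kappa$ we have $H>0$ there. Then $C_1$ is the only candidate, so it is critical. This proves (a) for $C_1$, and exchanging the species proves it for $C_2$. Part (b) is proved in Appendix 3. ∎

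## V. Liquid-gas transition in the normal state

### A. Arbitrary mixtures

**Theorem 3.** *For any mass ratio, two normal states never coexist if*

$$
\alpha_1,\alpha_2<1/c\quad\text{and}\quad b^2\le(1/c-\alpha_1)(1/c-\alpha_2). \tag{10}
$$

*They do coexist, and $C_0$ is the only critical state, if*

$$
2\pi\min(\alpha_1/\kappa,\ \kappa\alpha_2)\,(b^2-\alpha_1\alpha_2)^2>b^3. \tag{11}
$$

*Every mixture satisfies (10) at low temperature and (11) at high temperature.*

*Proof.* Put $w_i=u_i+\alpha_i$, so that $w_1w_2=b^2$. At a zero of $H$,

$$
\frac{H'(r)}{2r\Psi(u_2)}=\frac{w_1W'(u_1)}{W(u_1)}+\frac{w_2W'(u_2)}{W(u_2)}-1 .
$$

Since $W$ is increasing and concave, $W/W'-u$ increases. By (2) its value at $u=0$ is $1/c$. With $l_i=1/c-\alpha_i$, the right-hand side is therefore at most

$$
\frac{w_1}{w_1+l_1}+\frac{w_2}{w_2+l_2}-1=\frac{b^2-l_1l_2}{(w_1+l_1)(w_2+l_2)} .
$$

Under (10) this is nonpositive, so $C_0$ does not exist.

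Since $\psi(0)=1/2\pi$ and $\psi(u)\ge u^2$, condition (11) gives $H(r_1)<0<H(r_2)$. This excludes $C_1$ and $C_2$, so $C_0$ is critical. The last assertion follows from $\alpha_i,b\propto\sqrt T$. ∎

For a symmetric mixture (10) reads $\alpha+b\le1/c\approx0.685$. The parameters $\alpha=0.1$, $b=0.5$ of Ref. [1] satisfy it, so that diagram contains no liquid-gas line, however short. The parameters $\alpha=0.1$, $b=2$ satisfy (11).

### B. The symmetric mixture

Let $\kappa=1$ and $a_1=a_2=a$. Write $\alpha=\alpha_1=\alpha_2$, $\delta=b-\alpha$ and $R=a_{12}/a$.

**Theorem 4.** *There are temperatures $0<T_{\rm lg}<T_{\rm coll}<\infty$ with the following properties.*

1. *For $T\le T_{\rm lg}$ the critical states are $C_1$ and $C_2$. There is one triple point and no liquid-gas transition.*
2. *For $T_{\rm lg}<T<T_{\rm coll}$ all three states are critical. Two normal and two condensed states coexist at a quadruple point.*
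3. *For $T\ge T_{\rm coll}$ only $C_0$ is critical, and no normal state coexists with a condensed one.*

*The temperature $T_{\rm coll}$ is given by $\delta=v(t_R)$, where $t_R$ is the unique root of $\gamma(t_R)=1/(R+1)$. The temperature $T_{\rm lg}$ is the lowest one at which*

$$
b\ \ge\ \sup_{\xi+\eta\ne0}\frac{-2[\varrho(\xi)+\varrho(\eta)]}{(\xi+\eta)^2}. \tag{12}
$$

*Here $\varrho(\xi)=f(x_0+\xi)-f(x_0)-f'(x_0)\xi-\delta\xi^2/2$, and $u(x_0)=\delta$.*

*Proof.* Exchanging $x$ and $y$ changes $F-\nu\cdot P$ by $(\nu_1-\nu_2)(x-y)$. A stable state with $x>y$ therefore has $\nu_1\ge\nu_2$, and a strictly stable one has $\nu_1>\nu_2$. By uniqueness, $C_0$ can only be the diagonal state $(x_0,x_0)$. A chord enclosing it has its ends on opposite sides of the diagonal, and so has $\nu_1=\nu_2$.

*Step 1: the tricritical points.* At the state $(\zeta,\zeta-\Delta(t))$ one has

$$
\nu_1-\nu_2=\Delta(t)\,[v(t)-\delta].
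$$

The state $C_1$ has $t=t_*$, where $1/\Delta'(t_*)=b^2/\alpha-\alpha=(R+1)\delta$. If $C_1$ is critical, then $v(t_*)>\delta$. This is the inequality of Ref. [2].

If $C_1$ is not critical, neither is $C_2$, and all chords enclose $C_0$. The state $E_1$ then has $v(t)=\delta$. Its stability requires $t\ge t_*$, so $v(t_*)\le\delta$. In this case every chord joins mirror images, so no normal state coexists with a condensed one.

Since $v=\gamma/\Delta'$, the inequality $v(t_*)>\delta$ is equivalent to $\gamma(t_*)>1/(R+1)$. By Lemma 2 this means $t_*<t_R$, that is, $\delta<v(t_R)$. So $C_1$ and $C_2$ are critical exactly for $T<T_{\rm coll}$.

*Step 2: increasing $b$ at fixed $\alpha$.* Suppose that $(x_0,x_0)$ is stable. Then $H'(1)>0$, that is, $b\Psi'(\delta)>\Psi(\delta)$. Since $\Psi''>0$, the ratio $\Psi(u)/(u+\alpha)$ increases strictly for $u\ge\delta$.

Let $P'=(x_0+\xi,x_0-p)$, with $\xi,p>0$, be a partner of $(x_0,x_0)$. Put $w(s)=\alpha+u(x_0-s)$ and $m=\psi(\delta)/2b$. For $s>0$,

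$$
\frac{d}{ds}w^{-1/2}=-\frac12\Big[\frac{\Psi(u)}{u+\alpha}\Big]^{3/2}<-m\,b^{-1/2}.
$$

Thus $mp<1$ and $w(s)>b/(1-ms)^2$ for $0<s\le p$. Equality of $\nu_2$ in the two states now gives

$$
b\xi=\int_0^pw\,ds>\frac{bp}{1-mp}.
$$

We differentiate $Q=Q_{(x_0,x_0)}$ with respect to $b$, keeping the point $P'$ fixed. Since $dx_0/db=-1/\psi(\delta)$,

$$
\frac{dQ}{db}=-\xi p+\frac{\xi-p}{m}=\frac{\xi p}{m}\Big(\frac1p-\frac1\xi-m\Big)>0. \tag{13}
$$

The same holds for the mirror image of $P'$.

A small increase of $b$ therefore makes $Q$ positive near every partner. Elsewhere the argument of the Remark in Sec. III A applies, so the state stays stable. As stability is a closed condition, it persists for all larger $b$. It is also strict there: by (13), a partner would make the state unstable at slightly smaller $b$.

*Step 3: increasing $T$.* We have

$$
Q=\varrho(\xi)+\varrho(\eta)+\tfrac12b(\xi+\eta)^2 .
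$$

So stability of $(x_0,x_0)$ is equivalent to (12), and raising $\alpha$ at fixed $\delta$ does not decrease $Q$. A rise of temperature can be carried out by first raising $\delta$ at fixed $\alpha$, and then raising $\alpha$ at fixed $\delta$. Stability at one temperature thus implies strict stability at all higher ones.

By Theorem 3 and its proof, there is a lowest temperature $T_{\rm lg}\in(0,\infty)$ of stability. By the Remark, $C_0$ is not critical at $T_{\rm lg}$ itself. Hence $C_0$ is critical exactly for $T>T_{\rm lg}$. At $T_{\rm coll}$ neither $C_1$ nor $C_2$ is critical, so $C_0$ must be. This gives $T_{\rm lg}<T_{\rm coll}$.

*Step 4: the quadruple point.* For $T_{\rm lg}<T<T_{\rm coll}$, take the intermediate state between $C_2$ and $C_0$. It is normal, and its left partner is condensed. Its right chord encloses $C_0$, so $\nu_1=\nu_2$. The state, its left partner and their two mirror images therefore coexist. ∎

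The collision observed in Ref. [1] is thus always a collision of the tricritical points with a quadruple point.

### C. Weak imbalance and occurrence of all types

Theorem 4 supplies three of the eight types. Large and small $\kappa$ supply the types with only $C_1$ and only $C_2$.

Next, start from the symmetric mixture at $T_{\rm coll}$. There $C_1$ and $C_2$ are stable by continuity but not critical, so $\kappa_1=\kappa_2=1$. Vary $\kappa$ slightly at fixed $\alpha,b$. The state $C_0$ stays critical. By Theorem 2(a) we obtain $\{C_0,C_1\}$ for $\kappa>1$ and $\{C_0,C_2\}$ for $\kappa<1$.

It remains to produce two triple points. Start from the quadruple point of Theorem 4, with states $(x_j,y_j)$ and $y_0>\zeta>y_1>y_2>y_3$. None of these states is spinodal, since all the $C_i$ are strictly stable. They therefore continue to local minima, with smooth values $\Omega_j(\nu,\kappa)$ of $F-\nu\cdot P$. No other state competes for nearby $(\nu,\kappa)$. At $\kappa=1$,

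$$
\nabla_{\nu,\kappa}\,\Omega_j=\big(-x_j,\,-y_j,\ 2f(y_j)-y_jf'(y_j)\big).
$$

We claim that the three differences $\Omega_j-\Omega_0$ are local coordinates in $(\nu,\kappa)$ space. Suppose not. Since $bx_j=\nu_2-\alpha y_j-f'(y_j)$, some nontrivial combination

$$
h(y)=A_0+A_1y+A_2f'(y)+A_3\,[2f(y)-yf'(y)]
$$

then vanishes at all four $y_j$. Its derivative has three zeros, at least two of them below $\zeta$. Now $h''=(A_2-A_3y)f'''$, where $f'''<0$ below $\zeta$ and $f'''=0$ above. So $A_2-A_3y$ has two zeros. This forces $A_2=A_3=0$, and then $A_0=A_1=0$, a contradiction.

Four half-lines therefore leave the quadruple point, on each of which three of the $\Omega_j$ are equal and the fourth is larger. None is tangent to the plane $\kappa=1$, because three coexisting states are never collinear. By (8), at most two of them lie on either side of this plane. So for every $\kappa\ne1$ close to $1$ there are exactly two triple points. This completes the proof of Theorem 1.

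## VI. First-order condensation in asymmetric mixtures

We say that first-order condensation occurs at temperature $T$ if a normal and a condensed state coexist for some $\mu_1,\mu_2$.

**Theorem 5.** *Unless $m_1=m_2$ and $a_1=a_2$, first-order condensation occurs at all but finitely many temperatures. There is no exceptional temperature if, in addition,*

$$
(m_2-m_1)\,(a_1m_1^{3/2}-a_2m_2^{3/2})\le0. \tag{14}
$$

Condition (14) covers equal masses with unequal couplings, and equal couplings with unequal masses.

*Proof.* Suppose that first-order condensation is absent. Short chords around $C_1$ or $C_2$ would provide it, so only $C_0$ is critical. The partner map is then a continuous, order-reversing involution of $\mathcal B$. It preserves the arc between $E_2$ and $E_1$, so these two states coexist.

Write $E_2=(\zeta-\Delta_1,\kappa\zeta)$ and $E_1=(\zeta,\kappa\zeta-\kappa\Delta_2)$, with $\Delta_i=\Delta(t_i)$ and $v_i=v(t_i)$. Equality of the chemical potentials and the rule (6) give

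$$
(v_1+\alpha_1)\Delta_1=b\kappa\Delta_2,\qquad \kappa(v_2+\alpha_2)\Delta_2=b\Delta_1,\qquad \mathcal A(t_1)=\kappa^2\mathcal A(t_2).
$$

Here $\mathcal A(t)=\int_0^t\Delta\,dt'-t\Delta(t)/2$ is the area between the graph of $\Delta$ and its secant. It increases strictly with $t$. By Lemma 2,

$$
\theta(t):=\frac{\mathcal A(t)}{t\Delta(t)}=\int_0^1\frac{\Delta(st)}{\Delta(t)}\,ds-\frac12
$$

increases from $1/6$ to $1/2$. Eliminating $\kappa$, we obtain

$$
(v_1+\alpha_1)(v_2+\alpha_2)=b^2,\qquad \frac{\theta(t_1)v_1}{v_1+\alpha_1}=\frac{\theta(t_2)v_2}{v_2+\alpha_2}. \tag{15}
$$

Each side of the second equation rises from $0$ to $1/2$ with positive derivative. That equation makes $t_2$ an increasing function of $t_1$, and the first equation then fixes both. By the implicit function theorem the solution is analytic in $T$. An exceptional temperature must satisfy

$$
\kappa^2=\kappa_*^2(T):=\frac{\mathcal A(t_1)}{\mathcal A(t_2)}=\frac{\Delta_1^2\,(v_1+\alpha_1)}{\Delta_2^2\,(v_2+\alpha_2)} .
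$$

By (15), $t_1-t_2$ has the sign of $\alpha_1-\alpha_2$, and hence so does $\kappa_*-1$. This proves the assertion under (14).

Now let $\alpha_1\ne\alpha_2$ and $T\to\infty$. The first equation of (15) keeps the larger of the ratios $v_i/(v_i+\alpha_i)$ away from zero. The second makes them agree within a factor of 3. So both $t_i$ grow at least like $\sqrt T$. Up to exponentially small terms, $\Delta=\zeta$ and $\theta v=(v-d)/2$, where $d=2\zeta(5/2)/\zeta^2$. Equation (15) then gives

$$
\kappa_*^2(T)=\frac{\alpha_1+d}{\alpha_2+d}+O\big(e^{-\mathrm{const}\sqrt T}\big).
$$

For large $T$, the fraction differs from any given constant by at least a positive multiple of $T^{-1/2}$. So there are no exceptions at high temperature, and by analyticity the exceptions are isolated. There are none at low temperature either, since by Theorem 3 the state $C_0$ is not critical there. Their number is therefore finite. ∎

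## VII. Conclusion

For $a_{12}^2>a_1a_2$ the imperfect Bose mixture has exactly eight types of fixed-temperature phase diagram. Two facts produce this list. Lowering either density preserves stability, which organizes the first-order transitions into a tree. The inequality $\Psi'''<0$ limits the tree to three end points.

The symmetric mixture passes through three types on heating, each exactly once. Two of its features depend on the symmetry: a small imbalance splits the quadruple point, and any imbalance restores first-order condensation at high temperature.

For asymmetric mixtures we have bounded the onset of the liquid-gas transition from both sides, but we do not claim that it occurs at a single temperature. All results concern the Kac-scaled model, and their persistence for finite-range forces is a separate question.

## Appendix 1

We prove Lemma 1. Put $z=e^{-t}$, $\mathcal D=z\,d/dz$, $\chi=g_{1/2}(z)$, $g=g_{-1/2}(z)$ and

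$$
M=5(\mathcal Dg)^2-3g\,\mathcal D^2g .
$$

We have $u=1/\chi$, $W=g^{1/3}/\chi$ and $d/d\chi=g^{-1}\mathcal D$. Hence $W''=\chi^3\,d^2g^{1/3}/d\chi^2$, which gives

$$
W^3W''=-\frac{M}{9g^{8/3}},\qquad \Psi'''=\frac{2}{W^2}\frac{d}{du}\big(W^3W''\big).
$$

Geometrically, $W^3W''$ is the classical equiaffine curvature of the isotherm. Since $u$ decreases with $z$, the inequalities $W''<0$ and $\Psi'''<0$ follow once we show that, for $0<z<1$,

$$
M>0,\qquad \frac{\mathcal DM}{M}<\frac83\,\frac{\mathcal Dg}{g}. \tag{16}
$$

Multiplying the series gives $M=\sum_{N\ge1}S_Nz^N$, where

$$
S_N=\sum_{k=0}^Nh(k),\qquad h(k)=q^{1/2}\big(8q-\tfrac32N^2\big),\qquad q=k(N-k).
$$

We have $S_1=0$, and

$$
\int_0^Nh\,dk=N^4\Big(8\cdot\frac{3\pi}{128}-\frac32\cdot\frac\pi8\Big)=0 .
$$

The function $h$ is analytic in the strip $0<\operatorname{Re}k<N$, continuous on its closure, and of polynomial growth. It vanishes at $0$ and $N$. The Abel-Plana formula [9] therefore gives

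$$
S_N=-2\int_0^\infty\frac{\operatorname{Im}[h(iy)-h(N+iy)]}{e^{2\pi y}-1}\,dy=-4\int_0^\infty\frac{\operatorname{Im}h(iy)}{e^{2\pi y}-1}\,dy .
$$

For $k=iy$ and $y=N\sinh\vartheta$ one has $q^{1/2}=\sqrt{Ny/2}\,(e^{\vartheta/2}+ie^{-\vartheta/2})$. It follows that $S_N=N^{5/2}s(1/N)$, where

$$
s(\epsilon)=\sqrt2\int_0^\infty\frac{\sqrt y\,J(\epsilon y)}{e^{2\pi y}-1}\,dy,\qquad J(\sinh\vartheta)=19e^{-\vartheta/2}-12e^{3\vartheta/2}-4e^{-5\vartheta/2}.
$$

Differentiating $J$ twice with respect to its argument, we find

$$
8\cosh^3\!\vartheta\;J''=-36e^{5\vartheta/2}-123e^{\vartheta/2}-159e^{-3\vartheta/2}-60e^{-7\vartheta/2}<0 .
$$

So $s$ is concave, with $s(0)>0$ and $s(1)=S_1=0$. Hence $s(\epsilon)/(1-\epsilon)$ is positive and nondecreasing on $[0,1)$. This gives $S_N>0$ for $N\ge2$, so $M>0$. For $N\ge3$ it also gives

$$
\frac{S_N}{S_{N-1}}\le\frac N{N-2}\sqrt{\frac N{N-1}}\le\frac N{N-2}\Big(1+\frac1{2(N-1)}\Big)<\frac{N}{N-8/3}.
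$$

Thus $(N-\frac83)S_N<NS_{N-1}$ for all $N\ge2$, the case $N=2$ being trivial. Multiplying by $z^N$ and summing, we obtain

$$
\frac{\mathcal DM}{M}<\frac83+\frac{11}3\,\frac z{1-z}.
$$

On the other hand, $(1-z)\mathcal Dg\ge[1+(\sqrt2-1)z]\,g$ holds coefficient by coefficient, because $\sqrt{k(k+1)}\ge k+\sqrt2-1$ for $k\ge1$. Therefore

$$
\frac{\mathcal Dg}{g}\ge1+\sqrt2\,\frac z{1-z}.
$$

Since $8\sqrt2>11$, this proves (16).

Finally, if $\Psi''\le0$ at some point, then $\Psi'''<0$ would eventually make $\Psi$ negative. So $\Psi''>0$. By (2), $\Psi'(0)>0$, and hence $\Psi'>0$. ∎

## Appendix 2

We prove Lemma 2. The integral representation of $g_{1/2}(e^{-t})=\Delta'(t)$ gives

$$
\Delta(t)=\frac1{\sqrt\pi}\int_0^1\frac{ds}{s}\int_0^\infty\frac{d\epsilon}{\epsilon}\ \frac{ts\sqrt\epsilon}{e^{\epsilon+st}-1}.
$$

The function $\ln(\epsilon+st)$ is convex in $(\ln t,\ln s,\ln\epsilon)$. Also, $\ln(e^p-1)$ is an increasing convex function of $\ln p$, since $p/(1-e^{-p})$ increases. The integrand is therefore log-concave in the logarithmic variables.

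By Prékopa's theorem, marginals of log-concave functions are log-concave [10]. So $\ln\Delta$ is concave in $\ln t$, and its slope $\gamma$ is nonincreasing. The limits $1/2$ and $0$ follow from $\Delta'\sim\sqrt{\pi/t}$ at small $t$ and $\Delta'\sim e^{-t}$ at large $t$. Being analytic and nonconstant, $\gamma$ decreases strictly. ∎

## Appendix 3

We prove Theorem 2(b). Let $U=b^2/\alpha_1-\alpha_2$. Only displacements with $\xi<0<\eta$ can destabilize $C_1$. For $p,q\ge0$ define

$$
G_\kappa(p,q)=\frac{\alpha_1p^2}2+\frac{p^3}6-bpq+\int_0^q(q-s)\big[\alpha_2+(U-s/\kappa)_+\big]ds .
$$

This is $(2\pi)^{-2}Q_{C_1}(-2\pi p,2\pi q)$ with $\psi$ replaced by the constant $1/2\pi$. Since $\psi$ increases,

$$
(2\pi)^{-2}Q_{C_1}(-2\pi p,2\pi q)\ge G_{\kappa'}(p,q),\qquad \kappa'=\frac{\kappa}{2\pi\psi(U)} ,
$$

and $\kappa'\to\kappa$ as $T\to0$. Conversely, multiply $\alpha_i,b,p,q$ by a common factor $\tau\to0$. Then $G_\kappa$ scales exactly as $\tau^3$, and the left-hand side equals $G_\kappa+o(\tau^3)$. Hence $\kappa_1$ tends, as $T\to0$, to the threshold for $G_\kappa\ge0$.

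The function $G_\kappa$ grows at infinity and is nonnegative on the axes. So it takes negative values only if it does so at a stationary point.

For $q<\kappa U$, it is the sum of $(\alpha_1p-bq)^2/2\alpha_1$ and a homogeneous cubic. By Euler's identity, a stationary value there is one third of the quadratic part, and is nonnegative.

For $q\ge\kappa U$, stationarity in $q$ gives $\alpha_2q=bp-\kappa U^2/2$. Put

$$
p=\frac{\alpha_1U}{\alpha_2}Z,\qquad K=\frac{\kappa b\alpha_2}{\alpha_1^2}=\Big(\frac{m_2}{m_1}\Big)^3\frac{a_2a_{12}}{a_1^2}.
$$

Then $G_\kappa$ is a positive multiple of

$$
Z^3-3Z^2+3KZ-(1-\sigma^2)K^2 .
$$

This cubic has stationary points only for $K\le1$, and its lower stationary value is at $Z=1+\sqrt{1-K}$. That point does satisfy $q>\kappa U$, which amounts to $Z>\frac12K(1+\alpha_1\alpha_2/b^2)$. The value of the cubic there is

$$
Z^2\big[\sigma^2(2-Z)^2-(Z-1)^2\big].
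$$

It is negative exactly when $K<(1+2\sigma)/(1+\sigma)^2$. This proves (9). ∎
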